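\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}

\title[On the dimension of triangular spline spaces]{Positive characteristic techniques for the dimension of triangular spline spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a triangulation $\Delta$ of a plane polygon, let $C_k^r(\Delta)$ be the space of piecewise polynomials of degree at most $k$ and class $C^r$. Its dimension lies between a lower bound due to Schumaker and an upper bound due to Mourrain and Villamizar, and it is known to equal the former for $k\ge 3r+1$. We prove that, for every fixed $\Delta$, equality holds as soon as $k\ge 8r/3+o(r)$. If $\Delta$ has no degenerate edge, then $k\ge 5r/2+o(r)$ is enough. The proof reduces the dual of the homology module modulo a prime close to $r$. Each vertex then yields a linear relation among divided powers of linear forms, which we study by means of fat points and Wronskians.
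\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a triangulation of a closed polygonal disk in $\R^2$, and let $C^r_k(\Delta)$ be the space of $C^r$ functions on the disk that agree on each triangle with a polynomial of degree at most $k$. These splines serve as finite elements and as models for surfaces, and in both roles one needs the dimension of the space for a degree as low as the smoothness permits.

Schumaker \cite{Sch} gave a lower bound $L(\Delta,r,k)$ on this dimension, and an upper bound valid for certain numberings of the interior vertices. Using the homological approach of Billera \cite{Bil} and of Schenck and Stillman \cite{SS}, Mourrain and Villamizar \cite{MV} established the upper bound for every numbering. They also gave a short proof that the lower bound is exact for $k\ge 4r+1$, a result of Alfeld and Schumaker \cite{AS87}. Exactness was proved for $k\ge 3r+2$ by Hong \cite{Hong}, and for $k=3r+1$ under a nondegeneracy assumption in \cite{AS90}. Wu and Deng \cite{WD} recently obtained $k=3r+1$ for all triangulations. In the other direction, the formula can fail for $C^1$ cubics \cite{WD1,Potu}, and Schenck, Stillman and Yuan \cite{SSY} found a fixed triangulation on which it fails in degrees of about $11r/5$. They asked whether the sufficient degree can be lowered.

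Our main result, Theorem \ref{main}, lowers the coefficient of $r$. For each $\Delta$, the upper bound of \cite{MV} can be replaced by $L(\Delta,r,k)$ itself when
\[
k\ge \tfrac83\,r+O_\Delta(r^{0.525}).
\]
Nothing is assumed about the position of the vertices. If no edge is degenerate, $8/3$ can be replaced by $5/2$.

In Section \ref{dual} we describe the dual of the module that measures the excess over the lower bound. In Section \ref{formula} we state the theorem and reduce it to two propositions in characteristic $p$. Section \ref{divided} contains the algebraic lemmas. We apply them at a single vertex in Section \ref{vertex}, and obtain the first proposition from a count in Section \ref{count}. The second is proved in Section \ref{faces}. Section \ref{remarks} compares the result with the upper bound of \cite{MV} and discusses its limits.

\section{The dual of the homology module}\label{dual}

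We identify a vertex $(x,y)$ with $(x,y,1)\in V=\R^3$, and put $R=\operatorname{Sym}V^*$ and $S=\operatorname{Sym}V$. Thus points of the projective plane are linear forms in $S$, and lines are linear forms in $R$. The ring $R$ acts on $S$ by differentiation, with $\partial_\ell v=\ell(v)$. For a line $\ell$, let $I_\ell\subset S$ be the ideal generated by its points; for the line $uv$ this is $I_{uv}=\langle u,v\rangle$.

Let $f_1^0$ and $f_0^0$ be the numbers of interior edges and vertices, and $t_i$ the number of slopes at the $i$-th interior vertex. For $k>r$, the lower bound is
\begin{align*}
L(\Delta,r,k)={}&\binom{k+2}{2}+f_1^0\binom{k-r+1}{2}-f_0^0\left[\binom{k+2}{2}-\binom{r+2}{2}\right]\\
&+\sum_{i=1}^{f_0^0}\sum_{j=1}^{k-r}(r+j+1-jt_i)_+ .
\end{align*}
For an edge $uv$ on a line $\ell$ put $\J(uv)=\langle\ell^{r+1}\rangle$, and let $\J(v)=\sum_u\J(uv)$. By \cite{SS} (see also \cite[Sections 2 and 4]{MV}),
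\begin{equation}\label{excess}
\dim C_k^r(\Delta)=L(\Delta,r,k)+\dim H_0(\J)_k ,
\end{equation}
where $H_0(\J)$ is the cokernel of the boundary map $\bigoplus\J(uv)\to\bigoplus\J(v)$, the sums being taken over interior edges and interior vertices.

A \emph{$(k,m)$-system} is a family of forms $\phi_v\in S_k$, indexed by the vertices and zero at boundary vertices, such that $\phi_u-\phi_v\in I_{uv}^m$ for every edge $uv$. It is \emph{trivial} if $\phi_u\in I_{uv}^m$ for every edge $uv$. The orthogonal of $\J(uv)_k$ in $S_k$ is $(I_{uv}^{k-r})_k$; this is the duality with fat points used in \cite{EI,GS}. Therefore $H_0(\J)_k=0$ if and only if every $(k,k-r)$-system is trivial.

\begin{lem}\label{monotone}
Let $1\le m_0\le k_0$. If all $(k_0,m_0)$-systems are trivial, then so are all $(k,m)$-systems with $m\ge m_0$ and $0\le k-m\le k_0-m_0$.
\end{lem}

\begin{proof}
Multiplication by a general linear form preserves systems and their nontriviality, so we may assume that $k-m=k_0-m_0$. The derivatives of order $m-m_0$ of a $(k,m)$-system are $(k_0,m_0)$-systems, hence trivial. For an edge $uv$ on a line $\ell$, the form $\partial_\ell^{k-m+1}\phi_u$ has degree $m-1$ and all its derivatives of order $m-m_0$ vanish. So it is zero.
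\end{proof}

An interior vertex is \emph{singular} if it has only two slopes. If $vxa$ and $vxb$ are the triangles on an edge $vx$, we call $a$ and $b$ the \emph{flanks} of the edge. The edge is \emph{degenerate at $v$} if $a,v,b$ are collinear. No edge is degenerate at both ends. A nonsingular interior vertex has at most two edges degenerate at it, and if it has two, they are consecutive unless its valence is four.

\begin{lem}\label{singular}
Let $k<2m$, and let $v$ be a singular vertex with neighbours $a,b,c,d$ in cyclic order. Let $\Delta'$ be obtained by replacing the triangles at $v$ by $abc$ and $acd$. If all $(k,m)$-systems on $\Delta'$ are trivial, the same holds on $\Delta$.
\end{lem}

\begin{proof}
A system on $\Delta$ restricts to one on $\Delta'$, since $I_{av}=I_{vc}=I_{ac}$. As the restriction is trivial, we only have to show that $\phi_b\in I_{bd}^m$. The forms $\phi_b$ and $\phi_d$ have the same terms $b^id^ja^{k-i-j}$ with $i+j<m$. Suppose that there are such terms. Since $\phi_b\in I_{ab}^m\cap I_{bc}^m$, the coefficient of $b^i$ in $\phi_b$ is divisible by $(a\bar c)^{m-i}$, where $\bar c\in\R a+\R d$ is congruent to $c$ modulo $b$. If this coefficient is nonzero, its order in $d$ is at most $k-i-2(m-i)<i$. So the least $j$ that occurs is smaller than the least $i$. The same argument applied to $\phi_d$ gives the opposite inequality.
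\end{proof}

\section{Dimension formula for degree $k\ge 8r/3+o(r)$}\label{formula}

Put $\kappa=2$ if $\Delta$ has no degenerate edge, and $\kappa=3$ otherwise.

\begin{thm}\label{main}
There is a constant $C_\Delta$ such that, for every $r\ge0$ and every prime $p>\max(r,C_\Delta)$,
\[
\dim C_k^r(\Delta)=L(\Delta,r,k)\qquad\text{for all}\quad k\ge r+\Bigl(2-\frac1\kappa\Bigr)p+C_\Delta .
\]
In particular, the formula holds for $k\ge \frac83r+O_\Delta(r^{0.525})$ on every triangulation, and for $k\ge\frac52r+O_\Delta(r^{0.525})$ on every triangulation without degenerate edges.
\end{thm}

We make three preparations, keeping $\kappa$ fixed. We shall only need systems with $k<2m$, so by Lemma \ref{singular} we may assume that there is no singular vertex. This changes nothing when $\kappa=2$.

Next, we extend $\Delta$ to a triangulation of a large triangle that contains it in its interior, and split each added triangle into three at a general interior point. This creates no singular vertex and no degenerate edge. Systems are extended by zero. From now on we work in the extension, and call its three boundary vertices \emph{outer}. A system vanishes at all the vertices of any triangle that has an outer vertex.

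Finally, let $\mathcal O\subset\R$ be the ring generated by the coordinates of the vertices and the inverses of finitely many nonzero determinants. We choose these so that any homomorphism from $\mathcal O$ to a field has two properties. The vertices and the projective intersection points of the lines of the edges stay distinct and acquire no new collinearity. Also, the matrices in the proof of Lemma \ref{rank}, one for each vertex, keep their ranks. Since $\mathcal O$ is finitely generated, it maps to $F=\overline{\mathbb F}_p$ for all but finitely many primes $p$. We keep the notation $V,R,S$ over $F$. Statements about cyclic order and convexity always refer to the real triangulation.

Below, $O(1)$ denotes a quantity bounded in terms of $\Delta$ alone, and $C$ is a constant that is large compared with all such quantities. We take $p$ large, let $e$ be the largest even integer such that
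\begin{equation}\label{margin}
\kappa e\le p-C,
\end{equation}
and put
\[
\eps=e-1,\qquad k_0=3p-3-\eps,\qquad m_0=k_0-p+1 .
\]
Let $\M\subset S$ be the ideal generated by the $p$-th powers of the linear forms.

\begin{prop}\label{stepone}
In a $(k_0,m_0)$-system over $F$, every $\phi_v$ belongs to $\M$.
\end{prop}

\begin{prop}\label{steptwo}
A $(k_0,m_0)$-system over $F$ with every $\phi_v\in\M$ is trivial.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The $(k_0,m_0)$-systems form the kernel of a matrix over $\mathcal O$, so their dimension over $\R$ is at most their dimension over $F$. The trivial systems have the same dimension over both fields. Indeed, triviality at $v$ means that the coefficient of each $v^i$, $i<m_0$, is a binary form divisible by the $(m_0-i)$-th powers of distinct linear forms, one for each slope. By the two propositions, all real $(k_0,m_0)$-systems are therefore trivial.

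Since $r\le p-1=k_0-m_0$, Lemma \ref{monotone} and \eqref{excess} give the formula whenever $k-r\ge m_0=2p-1-e$. For the last assertion we use that $[x-x^{0.525},x]$ contains a prime for all large $x$ \cite{BHP}.
\end{proof}

\section{Relations among divided powers}\label{divided}

From here to the end of Section \ref{faces} we work over $F$. For $\ell\in V^*$, let $D_\ell$ be the divided derivative $\partial_\ell^p/p!$. Explicitly, $D_\ell f$ is the coefficient of $t^p$ after the substitution $v\mapsto v+t\ell(v)$ in $f$. We have $\partial_\ell^p=0$ and
\begin{align}
D_{\ell+\ell'}&=D_\ell+D_{\ell'}+\sum_{0<i<p}\frac{\partial_\ell^i\,\partial_{\ell'}^{p-i}}{i!\,(p-i)!},\label{sum}\\
D_\ell(fg)&=fD_\ell g+gD_\ell f+\sum_{0<i<p}\frac{\partial_\ell^if\;\partial_\ell^{p-i}g}{i!\,(p-i)!}.\label{leibniz}
\end{align}
In particular $D_\ell(v^pf)=\ell(v)^pf$ if $\deg f<p$. The operator $D_\ell$ kills $(I_\ell^{n-p+1})_n$. On monomials one sees that $D_\ell:S_{p+\eps}\to S_\eps$ is onto, with kernel $(I_\ell^e)_{p+\eps}$. Hence the functionals $\zeta D_\ell$, with $\zeta\in R_\eps$, are exactly the functionals on $S_{p+\eps}$ that vanish on $I_\ell^e$.

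A \emph{relation} is an identity
\[
\sum_\ell\zeta_\ell D_\ell=0\quad\text{on }S_{p+\eps},\qquad \zeta_\ell\in R_\eps ,
\]
over a set of $O(1)$ distinct lines. Applying it to the multiples of $v^p$, we get
\begin{equation}\label{linear}
\sum_\ell\ell(v)^p\zeta_\ell=0\qquad\text{for all }v\in V.
\end{equation}

The first lemma is a form of the Horace method \cite{Hir}. Given weights $\gamma_i$ on points $o_i$, we write $|\gamma|=\sum_i\gamma_i$ and $\gamma(\ell)=\sum_{o_i\in\ell}\gamma_i$.

\begin{lem}\label{horace}
Consider a relation, at most eight points $o_i$ (not necessarily distinct), and weights $\alpha_i\ge\beta_i\ge0$ in $\frac12\mathbb Z$ with $|\alpha|\le\kappa+1$ and $|\beta|\le\kappa$. Assume that $\alpha(\ell)\ge1$ for every line of the relation, and that
\begin{equation}\label{trace}
\sum_{\ell\ni o_i}(1-\beta(\ell))_+\le\kappa+1-|\beta|\qquad\text{whenever }\alpha_i>\beta_i .
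\end{equation}
Then each $\zeta_\ell D_\ell$ vanishes on the multiples of $\prod_{o_i\in\ell}o_i^{e\beta_i}$. In particular, $\zeta_\ell=0$ if $\beta(\ell)=0$.
\end{lem}

\begin{proof}
For integer weights $j$, let $Z_j$ be the fat point scheme in the dual plane with multiplicity $(e-j(\ell))_+$ at $\ell$. We claim that $Z_{e\beta}$ imposes independent conditions on forms of degree $p+\eps-e|\beta|$.

The scheme $Z_{e\alpha}$ is empty. Pass from $e\alpha$ to $e\beta$ by lowering one weight at a time by one, staying within bounded distance of the segment between them. Suppose that $j$ has been reached by lowering the $i$-th weight. The preceding scheme is the residual of $Z_j$ with respect to the dual line $o_i=0$. Inequality \eqref{trace} also holds for $\alpha$, and by convexity along the whole segment. So the trace of $Z_j$ on this line has length at most
\[
(\kappa+1)e-|j|+O(1)\le p+\eps-|j|,
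\]
by \eqref{margin}. The residual exact sequence shows inductively that $Z_j$ imposes independent conditions in degree $p+\eps-|j|$. This proves the claim.

Let $\Theta=\prod o_i^{e\beta_i}$. The functionals $f\mapsto\zeta_\ell D_\ell(\Theta f)$ factor through the components of $Z_{e\beta}$ and add up to zero, so each is zero. The degree of $f$ is at least $e$, so $f$ has an arbitrary jet of order $e-1$ at $\ell$. We may therefore remove from $\Theta$ the factors that do not vanish at $\ell$.
\end{proof}

We call $Y\subset R_\eps$ a \emph{pencil space at $o$} if it is the span of the coefficients of a relation whose lines all pass through $o$.

\begin{lem}\label{split}
Let two distinct points, or three noncollinear points, $o_j$ be given. Consider a relation each of whose lines contains one of them, and let $\mathcal L_j$ be the set of its lines that contain only $o_j$. Assume that $\zeta_\ell D_\ell$ vanishes on the multiples of $o_j^{e/2}$ for all $j$ and all $\ell\in\mathcal L_j$. Then $Y_{o_j}=\operatorname{span}\{\zeta_\ell:\ell\in\mathcal L_j\}$ is a pencil space at $o_j$.
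\end{lem}

\begin{proof}
If two points are given, add a general third one. Let $y=\sum_{\ell\in\mathcal L_1}\zeta_\ell D_\ell$, and consider a monomial $o_1^{a}o_2^{b}o_3^{c}$ with $a+b\ge e$ and $a+c\ge e$. If $a\ge e/2$, then $y$ vanishes on it. Otherwise $b,c>e/2$, so all the other terms of the relation vanish on it, and hence so does $y$. Thus $y=\zeta D_{o_1o_2}+\zeta'D_{o_1o_3}$ for some $\zeta,\zeta'$. This is a relation among lines through $o_1$, and \eqref{linear} with $v=o_2,o_3$ shows that $\zeta,\zeta'\in Y_{o_1}$.
\end{proof}

Pencil spaces are controlled by a zero estimate in the style of Shidlovskii's lemma \cite{Shi}.

\begin{lem}\label{wronskian}
In two variables, suppose that $\sum_{j=1}^n\zeta_jD_{\ell_j}=0$ on forms of degree $p+i$, where the $\ell_j$ are pairwise nonproportional, $n=O(1)$, and the $\zeta_j$ have degree $i<p$ and are not all zero. Let $f_1,\dots,f_N$ be a basis of their span, and let $f_\nu$ have a zero of order at least $\mu_\nu\ge0$. Then
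\[
p\le i+\sum_{\nu=1}^N(i-\mu_\nu)+O(1).
\]
\end{lem}

\begin{proof}
Choose an affine coordinate $t$ in which the given zeros are finite and, after scaling, $\ell_j=t-\theta_j$. Write $\zeta_j=c_jf$, where $f$ is the column of the $f_\nu$ and $c_j$ is a constant row. Put
\[
G_j=\sum_{0<l<p}\frac{(-\theta_j)^l\,t^{p-l}}{l!\,(p-l)!},\qquad \Pi=\sum_jG_jc_j .
\]
By \eqref{linear}, $\sum c_j=0$ and $\sum\theta_j^pc_j=0$. By \eqref{sum}, the binary form $\sum\zeta_jG_j$ then acts as zero, so it lies in the ideal of the $p$-th powers of the variables. That is, $\Pi f=a+t^pb$ with $\deg a,\deg b\le i$. Since $G_j'=t^{p-1}-(t-\theta_j)^{p-1}$, we have
\[
\Pi'=A-t^pB,\qquad A=\sum_j\frac{\theta_j^pc_j}{t-\theta_j},\qquad B=\sum_j\frac{c_j}{t-\theta_j}.
\]
Hence the space $\mathcal V=\{(x,y,z)\in F(t)^N\times F(t)^2:\Pi x=y+t^pz\}$ is stable under
\[
\nabla(x,y,z)=(x',\,y'-Ax,\,z'+Bx).
\]
Let $\delta=\prod(t-\theta_j)$ and $\sigma_l=(\delta\nabla)^l(f,a,b)$. The entries of $\sigma_l$ are polynomials of degree at most $i+ln$.

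We claim that $\sigma_0,\dots,\sigma_N$ are independent over $F(t)$. The $f_\nu$ have degree less than $p$, so they are independent over $F(t^p)$ and their Wronskian is nonzero. Thus the $x$-components of $\sigma_0,\dots,\sigma_{N-1}$ are independent. If $\sigma_N$ were in the span of these vectors, the span would be stable under $\nabla$, and on it $z=\eta x$ for some row $\eta$ of rational functions. Stability gives $\eta'=-B$. This is impossible, since a derivative has no residues.

It follows that the determinant $P$ of the $(x,z)$-components of $\sigma_0,\dots,\sigma_N$ is a nonzero polynomial. It has at least $\sum(\mu_\nu-N)$ zeros. The determinant of the $(x,y)$-components is $-t^pP$, and its degree is at most $(N+1)(i+Nn)$.
\end{proof}

\begin{lem}\label{pencils}
There is no nonempty family of nonzero pencil spaces $Y_j$, at distinct points $o_j$, such that for every $j$
\[
\dim Y_j\le2\kappa-1\qquad\text{and}\qquad \dim\Bigl(Y_j\Big/\sum_{l\ne j}(Y_j\cap Y_l)\Bigr)\le\kappa-1 .
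\]
\end{lem}

\begin{proof}
Let $i$ be the least multiplicity at $o_j$ of a nonzero element of $Y_j$, over all $j$. Say it is attained for $j=1$. Apply the relation that defines $Y_1$ to $o_1^{\eps-i}$ times a binary form. We find that the parts of degree $i$ at $o_1$ of its coefficients satisfy the hypothesis of Lemma \ref{wronskian}.

An element of $Y_1\cap Y_l$ has multiplicity at least $i$ at $o_1$ and at $o_l$. So it is divisible by the power $\mu=(2i-\eps)_+$ of the line $o_1o_l$, and so is its part of degree $i$. We can thus choose a basis in Lemma \ref{wronskian} with at most $2\kappa-1$ elements, all but at most $\kappa-1$ of which have a zero of order at least $\mu$. As $0\le i-\mu\le\min(i,\eps-i)$, we obtain
\[
p\le i+(\kappa-1)i+\kappa(\eps-i)+O(1)=\kappa\eps+O(1),
\]
contrary to \eqref{margin}.
\end{proof}

\begin{cor}\label{dimension}
A nonzero pencil space has dimension at least $\kappa$. The sum of two nonzero pencil spaces at distinct points has dimension at least $2\kappa$.
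\end{cor}

\begin{proof}
The first assertion is Lemma \ref{pencils} for one space. If $\dim(Y_1+Y_2)\le2\kappa-1$, the first assertion shows that $Y_1\cap Y_2$ has codimension at most $\kappa-1$ in both spaces, and the lemma applies again.
\end{proof}

\section{The relation attached to a vertex}\label{vertex}

Fix a $(k_0,m_0)$-system and a basis $X,Y,Z$ of $V$. For $g\in S_{3p-3}$, let $\int g$ be the coefficient of $(XYZ)^{p-1}$. This functional vanishes on derivatives. Define $q_v\in R_\eps$ by
\[
q_v(\partial)f=\int\phi_vf\qquad(f\in S_\eps).
\]
Then $q_v=0$ if and only if $\phi_v\in\M$. We call $q_v$ the \emph{value} of $v$.

\begin{lem}\label{hat}
Let $v$ be an interior vertex with neighbours $v_j$ in cyclic order. Let $\lambda_j$ be the linear form with $\lambda_j(v)=1$ and $\lambda_j(v_j)=\lambda_j(v_{j+1})=0$. Then, on $S_{p+\eps}$,
\begin{equation}\label{relation}
\sum_j(q_{v_{j+1}}-q_{v_j})D_{\lambda_j}+\sum_j(q_{v_j}-q_v)D_{\lambda_j-\lambda_{j-1}}=0 .
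\end{equation}
\end{lem}

\begin{proof}
Fix $f\in S_{p+\eps}$, and put $E(\ell,\phi)=\int D_\ell(\phi f)$. By \eqref{sum}, $E$ is additive in $\ell$ as well as in $\phi$. Hence
\[
\sum_jE(\lambda_j,\phi_{v_{j+1}}-\phi_{v_j})+\sum_jE(\lambda_j-\lambda_{j-1},\phi_{v_j}-\phi_v)=0,
\]
because the sum telescopes. In each term $E(\ell,\phi)$ we have $D_\ell\phi=0$, by the definition of a system. The middle terms of \eqref{leibniz} contribute nothing, by integration by parts and $\partial_\ell^p=0$. So $E(\ell,\phi)=\int\phi\,D_\ell f$.
\end{proof}

We introduce some terms for the link of $v$, which is a star-shaped polygon. A neighbour $z$ is a \emph{corner} if $vz$ is not degenerate at $z$. The corners divide the link into \emph{sides}. Two sides on the same line are separated by at least two others. We say that a side \emph{misses} a point if its line does not contain it. Two neighbours are \emph{opposite} if they are collinear with $v$.

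Put $w_z=q_z-q_v$. A corner $z$ is \emph{heavy} if $w_z\ne0$. A side is \emph{active} if it has a heavy endpoint, and a triangle is \emph{active} if its three values are not all equal.

We collect the terms of \eqref{relation} line by line, and call a line \emph{loaded} if its coefficient is nonzero. For the line of a side, the coefficient is the sum of the differences of the values along the edges of the link that lie on it. This equals $\sum\pm w_z$, taken over the endpoints $z$ of the sides on that line. For a line through $v$, which we call a \emph{spoke}, the coefficient is a combination, with nonzero scalars, of the $w_z$ of the corners on it. We write
\begin{itemize}
\item $\tau=\tau(v)$ for the number of active triangles at $v$;
\item $h$ for the number of heavy corners, and $W$ for the span of their $w_z$;
\item $\rho$ for the number of loaded lines of sides.
\end{itemize}
There are at most $\tau$ active sides, so $\rho\le\tau$ and $h\le\tau$. If $h=\tau>0$, every neighbour is a heavy corner. We call $v$ \emph{null} if $h=0$, \emph{silent} if $h>0$ and no line is loaded, and \emph{loaded} if some line is loaded.

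Let $\Gamma$ be the simple graph whose nodes are the lines of the active sides, with one edge for each heavy corner, joining the lines of its two sides. A node of degree three carries at least two active sides. If $\rho=0$, the $w_z$ form a circulation on $\Gamma$, so $\dim W$ is at most the cycle rank $b_1(\Gamma)$. By Corollary \ref{dimension},
\begin{equation}\label{cycle}
\kappa\le\dim W\le b_1(\Gamma)\qquad\text{if $v$ is loaded and }\rho=0 .
\end{equation}

\begin{lem}\label{few}
Suppose that $0<\rho\le2\kappa$.
\begin{enumerate}
\item[(a)] We have $\rho\ge\kappa+1$, and the loaded lines of sides pass through one point $o$.
\item[(b)] If $\dim W\le2\kappa-1$ and at most $2\kappa$ loaded spokes miss $o$, then no loaded spoke misses $o$, and $\dim W\ge\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
We specify the weights in Lemma \ref{horace} as pairs $(\alpha,\beta)$.

(a) Suppose that no $\kappa+1$ of the lines are concurrent. Add general lines with coefficient zero until there are $2\kappa$, and order them cyclically. Put weight $(1,1)$ on $v$, and $(\frac12,0)$ on each intersection of consecutive lines. Lemma \ref{horace} gives $\rho=0$, a contradiction. So $\kappa+1$ of the lines pass through a point $o$. Now put weight $(1,1)$ on $v$ and $o$, and $(1,0)$ on a general point of each loaded line that misses both. There are at most $\kappa-1$ such lines, and the lemma shows that there are none.

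(b) With weight $(1,\frac12)$ on $v$ and $o$, Lemmas \ref{horace} and \ref{split} give pencil spaces $Y_v$ and $Y_o\ne0$ inside $W$. By Corollary \ref{dimension}, $Y_v=0$ and $\dim Y_o\ge\kappa$.
\end{proof}

In this situation there is a heavy corner $z\ne o$, since $\rho\ge3$. Every such corner has a side that misses $o$. The line of that side is not loaded, and this gives a linear dependence involving $w_z$.

\begin{lem}\label{odd}
Suppose that $\rho=\tau=2\kappa+1$. Let $\ell_i$ be the lines of the active sides in cyclic order, and let $o_i=\ell_i\cap\ell_{i+1}$. Then there are points $o,o'$ among the $o_i$, not collinear with $v$, such that exactly $\kappa+1$ of the $\ell_i$ contain $o$ and the others contain $o'$. Moreover, the spaces $Y_v,Y_o,Y_{o'}$ of Lemma \ref{split} are pencil spaces, and the last two are nonzero.
\end{lem}

\begin{proof}
Every heavy corner is one of the $o_i$. There are at least two heavy corners, so the $\ell_i$ are not all concurrent. Take $\alpha=\frac12$ on $v$ and on each $o_i$.

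If no $o_i$ lies on $\kappa+1$ of the lines, Lemma \ref{horace} applies with $\beta=\frac12$ on $v$ and $\beta=0$ elsewhere, and gives $\rho=0$. So some $o=o_{i_0}$ lies on at least $\kappa+1$ of them. If no $o_i$ lies on $\kappa$ of the lines that miss $o$, the lemma applies with $\beta=\frac12$ on $v$ and $o_{i_0}$. Indeed, the left side of \eqref{trace} is at most $(\kappa-1)+\frac12+\frac12$ when $o_i\ne o$, and at most $2\kappa\cdot\frac12$ when $o_i=o$. Then the $\ell_i$ that miss $o$ would not be loaded. This proves the existence of $o'$.

At most $2\kappa-1$ loaded spokes miss both $o$ and $o'$. Take now $\alpha=(1,1,1)$ on $(v,o,o')$. If these points were collinear, \eqref{trace} would hold for $\beta=(\frac12,\frac12,0)$, and the $\ell_i$ through $o'$ would not be loaded. So they are not collinear. Then \eqref{trace} holds for $\beta=(\frac12,\frac12,\frac12)$, and Lemma \ref{split} applies.
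\end{proof}

\begin{prop}\label{localtwo}
If $\kappa=2$, every loaded vertex has $\tau\ge6$.
\end{prop}

\begin{proof}
There is no degenerate edge, so every neighbour is a corner. Suppose that $\tau\le5$.

\emph{Case $\rho=0$.} By \eqref{cycle}, $\Gamma$ is $K_4$ minus an edge. This requires six active sides.

\emph{Case $0<\rho\le4$.} At most two active sides miss the point $o$ of Lemma \ref{few}, and every heavy corner other than $o$ is an endpoint of one of them. If $h\le4$, one dependence gives $\dim W\le3$. If $h=5$, the link is a pentagon. The two sides are then disjoint and lie on different lines, so again $\dim W\le3$. By Lemma \ref{few}(b), every heavy corner off the line $vo$ has an opposite heavy corner.

The line of an active side that misses $o$ contains two heavy endpoints $z,y$ of sides, and we may assume that $z\notin vo$. Let $z'$ be opposite to $z$. It has a side that misses $o$, on a different line, and that line contains a further heavy endpoint $y'$. So the active sides that miss $o$ are $zy$ and $z'y'$. We have $y\ne y'$, because $vy$ is not degenerate. The line of the other side at $y$ thus passes through $o$, so $y\notin vo$, and $y$ must be opposite to $y'$. These four corners cut the link into four arcs. As $\tau\le5$, three of the arcs are single edges. This produces a degenerate edge.

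\emph{Case $\rho=5$.} We use Lemma \ref{odd}. The coefficient of $\ell_i$ is $w_i-w_{i-1}$, where $w_i=w_{o_i}$ if the $i$-th and $(i+1)$-th active sides meet at a heavy corner, and $w_i=0$ otherwise. Call $i$ a \emph{transition} if $o_i\ne o,o'$, and let $W_0$ be the span of the $w_i$ over the transitions. There are at most three transitions. At a transition, $o_i$ lies on lines of sides through $o$ and through $o'$, so it is on neither $vo$ nor $vo'$.

For $\ell_i$ containing $o$ but not $o'$, the coefficient lies in $W_0$ up to a multiple of $w_o$, which occurs only if $o$ is a heavy corner. So $Y_o\cap W_0$ has codimension at most one in $Y_o$, and likewise for $o'$. In particular $W_0\ne0$, by Corollary \ref{dimension}. The transitions cut the cycle of the $\ell_i$ into arcs, at most one of which contains the line $oo'$. On any other arc, the coefficients all lie in $Y_o$ or all in $Y_{o'}$, and their sum is the difference of the $w_i$ at its ends. So $(Y_o\cap W_0)+(Y_{o'}\cap W_0)$ has codimension at most one in $W_0$. If no two heavy corners at transitions are opposite, then $Y_v=W_0$, contrary to Lemma \ref{pencils}.

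Suppose that two of them are opposite. If there are three transitions, then by parity $oo'$ is one of the $\ell_i$, and the transitions are consecutive. They cannot all be heavy corners, as the edge to the middle one would be degenerate. So the two opposite corners are the only heavy corners at transitions. Then $\dim Y_v\le1$, hence $Y_v=0$ and $\dim W_0=1$. This gives $\dim(Y_o+Y_{o'})\le3$, contrary to Corollary \ref{dimension}.
\end{proof}

\begin{prop}\label{localthree}
Let $\kappa=3$, and let $v$ be loaded.
\begin{enumerate}
\item[(a)] We have $\tau\ge6$.
\item[(b)] If some edge is degenerate at $v$, then one of the following holds: $\rho\ge7$; $h\ge7$; or $\tau\ge8$ and the heavy corners have pairwise distinct values. In particular $\tau\ge7$.
\item[(c)] If $vx$ is degenerate at $v$, with flanks $a,b$ such that $q_a=q_b\ne q_x$, then $\tau\ge8$.
\end{enumerate}
\end{prop}

\begin{proof}
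(a) Suppose that $\tau\le5$. Then $b_1(\Gamma)\le2$, so $\rho>0$ by \eqref{cycle}. At most one active side misses the point $o$ of Lemma \ref{few}. Its endpoints have equal values, and the only other possible heavy corner is $o$. So $\dim W\le2$, contrary to Lemma \ref{few}(b).

For the rest of the proof we need the following fact.
\begin{itemize}
\item[$(*)$] If an edge is degenerate at $v$, the hypotheses of Lemma \ref{few}(b) cannot hold.
\end{itemize}
Suppose that they do. Every heavy corner off $vo$ then has an opposite one with proportional $w$. Because of the degenerate edge, at most two lines through $v$ carry two edges at $v$. So $W$ has at most three generators: those from the corners on $vo$, and one from each other such line. As $\dim W\ge3$, these are independent, and one of them is $w_z$ with $z\notin vo$. Take a side at $z$ that misses $o$. Its line is not loaded and does not contain the corner opposite to $z$, so it gives a dependence among the generators. This proves $(*)$.

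(b) Suppose that $\rho,h\le6$. If $\rho>0$, then $\dim W\le5$, contrary to $(*)$. So $\rho=0$, and \eqref{cycle} gives $\Gamma=K_4$ and $\dim W=3$. There are then at least eight active sides. An equality $w_z=w_{z'}$ would hold for every circulation on $K_4$, and no such equality does.

(c) Suppose that $\tau\le7$. By (b), $\tau=7$. If $\rho=7$, the seven coefficients add up to zero, and those of $ax$ and $xb$ cancel. They span a space of dimension at most five, contrary to Lemma \ref{odd} and Corollary \ref{dimension}.

So $\rho\le6$ and $h=7$. The link is a heptagon, and there are at most six spokes. If $\rho>0$, we have $w_a=w_b$ and the dependence given by a side that misses $o$. The latter does not involve both $a$ and $b$. So $\dim W\le5$, contrary to $(*)$.

If $\rho=0$, each of the lines $ax$ and $xb$ carries a second side. Number the five remaining sides from $a$ to $b$. The one on $ax$ has number at least $3$, and the one on $xb$ has number at most $3$. But both lie in the half-plane bounded by $ab$ that does not contain $x$. There the line $vx$ separates them, with the first on the side of $a$. So the first precedes the second, a contradiction.
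\end{proof}

It remains to describe the vertices at which \eqref{relation} says nothing.

\begin{lem}\label{silent}
Let $v$ be silent.
\begin{enumerate}
\item[(a)] The heavy corners come in opposite pairs, and $h\ge4$.
\item[(b)] If $h=4$, the lines of the two sides at a heavy corner join it to the two heavy corners that are not opposite to it. Heavy corners joined by an edge of the link have equal values.
\item[(c)] If $vx$ is degenerate at $v$, with flanks $a,b$, then $h=4$, and $a,x,b$ are heavy corners with equal values.
\end{enumerate}
\end{lem}

\begin{proof}
Three lines of \eqref{relation} meet at a heavy corner: its spoke and the lines of its two sides. None of them is loaded, so each contains another heavy corner. This gives (a) and (b). In (c), the only possible opposite pairs are $\{a,b\}$ and a pair containing $x$.
\end{proof}

\section{Vanishing of the values}\label{count}

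\begin{proof}[Proof of Proposition \ref{stepone}]
We count the outer vertices as null. If $z$ is null and a neighbour $v$ has $q_v\ne q_z$, then $vz$ is degenerate at $v$. Hence adjacent null vertices have equal values, and it suffices to prove that all vertices are null. Suppose that they are not. Let $H$ be the plane graph induced on the vertices that are not null, with $N$ vertices and $E$ edges.

\emph{Step 1: an inequality from Euler's formula.}
Let $A$ be the number of angles of size at least $\pi$ between consecutive edges of $H$. Each bounded face of a component of $H$ has at least three angles smaller than $\pi$. As in the theory of pseudo-triangulations \cite{RSS}, Euler's formula for each component gives $E+A<3N$.

Let $n_i$ be the number of active triangles with exactly $i$ vertices in $H$, for $i=1,2,3$. An \emph{idle pair} consists of an edge of $H$ and an inactive triangle on it; let there be $n_0$ of them. Then $2E=3n_3+n_2+n_0$.

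A triangle counted by $n_2$ has a null vertex $z$ and a vertex $v$ with $q_v\ne q_z$. As $vz$ is degenerate at $v$, the triangle lies in an angle of $H$ at $v$ of size at least $\pi$, and it contains one of the two edges that bound this angle. So $n_2\le2A$, and
\begin{equation}\label{euler}
\sum_{v\in H}(\tau(v)-6)-n_1+n_0=2E+n_2-6N<0 .
\end{equation}

Give each idle pair the charge $1$, and each $v\in H$ the charge $\tau(v)-6$. For each triangle counted by $n_1$, take a \emph{fee} of $1$ from its vertex in $H$. Both edges of the triangle at that vertex are degenerate there, so no vertex pays more than one fee. By \eqref{euler}, the total charge is negative. We shall redistribute it so that no charge is negative.

\emph{Step 2: the vertices of negative charge.}
Loaded vertices have nonnegative charge, by Propositions \ref{localtwo} and \ref{localthree}. By Lemma \ref{silent}, so do silent vertices with $h\ge6$.

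Let $x$ be silent with $h=4$. Its heavy corners cut its link into four arcs, and an arc that is not a single edge accounts for at least two active triangles. There is at least one such arc, because $x$ is not singular. If there are two, then $\tau(x)\ge6$, and $x$ pays no fee by Lemma \ref{silent}(c).

We call $x$ a \emph{hinge} if there is exactly one such arc. Its heavy corners can then be labelled $a,b,c,d$ so that $bc$, $cd$ and $da$ are edges and the remaining arc runs from $a$ to $b$. We have
\[
q_a=q_b=q_c=q_d\ne q_x .
\]
If the arc accounts for $\theta\ge2$ active triangles, the charge of $x$ is at least $\theta-4$. The edges $xc$ and $xd$ are degenerate at $x$. So there are no hinges when $\kappa=2$, and in that case the proof is complete. From now on $\kappa=3$.

\emph{Step 3: payments to the hinges.}
The edges $xa$ and $xb$ are not degenerate at $x$. So $x$ is a heavy corner of $a$ and of $b$, and $a,b\in H$. Let $u$ be the vertex after $a$ on the arc. By Lemma \ref{silent}(b), $u$ lies in the open segment $ab$. Let $T$ be the triangle on $xu$ other than $xau$. The end $a$ can supply a unit of charge to $x$ in two ways, and the same rules apply to the end $b$.
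\begin{itemize}
\item[(P1)] If $u$ is null, the vertex $a$ pays $1$. In this case $u$ is not a heavy corner of $x$, so $q_u=q_x$; otherwise $xu$ would be degenerate at both ends. Hence $au$ is degenerate at $a$.
\item[(P2)] If $u\in H$ and $T$ is inactive, the idle pair $(xu,T)$ pays $1$.
\end{itemize}
For a hinge with $\theta\le3$, we use these rules to supply $4-\theta$ units whenever that is possible. Two cases remain.
\begin{itemize}
\item[(P3)] We have $\theta=2$, and some end supplies nothing. Then the arc is $a,u,b$ with $u\in H$. We let $u$ pay $2$.
\item[(P4)] We have $\theta=3$, and neither end supplies anything. Then the arc is $a,u,u',b$, with $u,u'\in H$ on the segment $ab$. We let $u$ pay $1$.
\end{itemize}
In both cases $ux$ is degenerate at $u$. Every hinge now has nonnegative charge, and we check that the payers do too.

\emph{Step 4: the payers.}
An idle pair $(xu,T)$ pays at most once. Otherwise $u$ would also be a hinge, with an arc $a,x,\dots,b'$, and $x$ would lie in the open segment $ab'$. The edges $xb$ and $ub'$ would then cross.

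Suppose that $u$ pays a hinge $x$ under (P3) or (P4). Since $q_a\ne q_x$, Lemma \ref{silent}(c) shows that $u$ is loaded. By Proposition \ref{localthree}(b) and (c), it can afford this payment. We claim that it pays nothing else. Any other payment or fee requires a second edge $uy$ degenerate at $u$, where $y$ is null or is a hinge that $u$ pays under (P3) or (P4). As $\tau(u)\ge7$, the vertex $y$ is a flank of $ux$. It lies on the arc of $x$, so it belongs to $H$, and it is therefore such a hinge. The edge $xy$ is not degenerate at both ends, so by symmetry we may assume that $y$ is an end of the arc of $x$. Let $z$ be the flank of $xy$ other than $u$. Then $z$ is a heavy corner of $x$, so $q_z=q_y$. But $u,x,z$ are consecutive in the link of $y$, and in both (P3) and (P4) this makes $z$ a heavy corner of $y$. This contradiction proves the claim.

Finally, suppose that $a$ pays a hinge $x$ under (P1). The sides of the link of $a$ at $x$ lie on the lines $xu$ and $xd$. If $a$ were silent, Lemma \ref{silent} would force the line $xd$ to contain the neighbour of $a$ opposite to $u$. But this line meets the line $au$ at $b$, which is on the same side of $a$ as $u$. So $a$ is loaded.

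Let $n$ be the total paid by $a$, fee included. The units correspond to distinct active triangles at $a$, each containing an edge degenerate at $a$; so $n\le3$. In each of these triangles, the other two vertices are heavy corners of $a$ with equal values. By Proposition \ref{localthree}(b), either $\rho\ge7$ or $h\ge7$ at $a$. In the first case $\tau(a)\ge7+n$. In the second case we argue as follows.
\begin{itemize}
\item The neighbour $d$ has $q_d=q_a$, so $\tau(a)>h\ge7$. This suffices if $n\le2$.
\item If $n=3$, the three triangles are consecutive, and the first and the last correspond to payments (P1). Their four heavy corners are then preceded and followed by neighbours of value $q_a$. This accounts for five active triangles. The remaining heavy corners account for at least four more, so $\tau(a)\ge9$.
\end{itemize}
No charge is negative, contrary to \eqref{euler}.
\end{proof}

\section{Systems contained in $\M$}\label{faces}

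We now prove Proposition \ref{steptwo}. We attach a polynomial to each triangle and compare the polynomials of adjacent triangles. Wu and Deng \cite{WD} use such face polynomials over $\R$ in degree $3r+1$; here the hypothesis $\phi_v\in\M$ takes the place of their degree condition.

Write $k_0=2p+d$, so that $m_0=p+d+1$. By \eqref{margin},
\begin{equation}\label{half}
d<p\qquad\text{and}\qquad 2d\ge p+C-4 .
\end{equation}

Let $T=uvw$ be a triangle, and expand forms in the basis $u,v,w$. The forms $\phi_u$ and $\phi_v$ have the same coefficient at $u^av^bw^c$ whenever $a,b<p$. For $c\ge p$ this is the definition of a system, and for $c<p$ both coefficients vanish. Every monomial of degree $k_0$ has an exponent below $p$. So there is a unique $\phi_T\in S_{k_0}$ such that
\[
\phi_T-\phi_u=u^pg_{T,u}
\]
for some form $g_{T,u}$ of degree $p+d$, and likewise at $v$ and $w$. A monomial with $c\ge p$ has $a<p$ or $b<p$, and in either case it has the same coefficient in $\phi_T$ and in $\phi_u$. Hence
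\begin{equation}\label{jets}
g_{T,u}\in I_{uv}^{d+1}\cap I_{uw}^{d+1}.
\end{equation}
For the two triangles $T,T'$ on an edge $uv$, we have $\phi_T-\phi_{T'}=\pm u^pv^p\omega_{uv}$ with $\omega_{uv}\in S_d$. If $T$ has an outer vertex, then $\phi_T=0$. So it suffices to prove that all $\omega_{uv}$ vanish. Then all $\phi_T$ vanish, and the system is trivial by \eqref{jets}.

Let $u$ be an interior vertex, with neighbours $v_j$ in cyclic order, and let $\ell_j$ be the line $uv_j$. Put $g_j=g_{T,u}$ for $T=uv_jv_{j+1}$. With $\omega_j=\pm\omega_{uv_j}$,
\begin{equation}\label{jumps}
g_j-g_{j-1}=v_j^p\omega_j,\qquad D_{\ell_j}g_{j-1}=D_{\ell_j}g_j=0 .
\end{equation}
Let $U$ be the set of interior vertices that have a neighbour with no opposite neighbour.

\begin{lem}\label{rank}
Let $u$ be an interior vertex with $s$ slopes.
\begin{enumerate}
\item[(a)] If $u\notin U$, the forms $\omega_j$ of two opposite neighbours agree up to a nonzero scalar.
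\item[(b)] If $u\in U$, the forms $\omega_j$ span a space of dimension at most $s-3$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $u$ is not singular, $\ell_{j-1},\ell_j,\ell_{j+1}$ are distinct. Scale them so that their sum is zero. The operator $\pi=D_{\ell_{j-1}}+D_{\ell_j}+D_{\ell_{j+1}}$ kills every $v_i^p\omega_i$, so $\pi g_i$ does not depend on $i$. By \eqref{jumps}, $\pi g_j=\ell_{j-1}(v_j)^p\omega_j$. The same three lines occur at the opposite neighbour.

(b) Let $n$ be the number of opposite pairs, so that $u$ has $s+n$ neighbours. Let $\mathcal H$ be the real space of functions on the star of $u$ spanned by the affine functions and by the $\max(\ell,0)$, where $\ell$ is the line of an opposite pair. It has dimension $n+3$. For each of these generators $\lambda$,
\begin{equation}\label{constant}
\sum_j\lambda(v_j)^p\omega_j=0 .
\end{equation}
To see this, sum \eqref{jumps} around $u$, or over one side of $\ell$, and apply $D_\lambda$, respectively $D_\ell$.

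Let $v$ be a neighbour with no opposite. No function in $\mathcal H$ bends along $uv$. Denote by $\lambda_z$ the piecewise linear function equal to $1$ at the vertex $z$ and to $0$ at the others. If $uv$ is not degenerate at $v$, then $\lambda_u$ bends along $uv$, so $\lambda_u\notin\mathcal H$. Evaluation at the neighbours is then injective on $\mathcal H$.

If $uv$ is degenerate at $v$, then $\omega_{uv}=0$, by \eqref{constant} at $v$. So \eqref{constant} at $u$ also holds for $\lambda_v$. This function bends along $uv$, because $uv$ is not degenerate at $u$. Together with the functions in $\mathcal H$ that vanish at $u$, it spans a space of dimension $n+3$ on which evaluation at the neighbours is injective.

In both cases we obtain a real matrix $(\lambda(v_j))$ of rank $n+3$. Its rank is preserved by reduction to $F$ and by the Frobenius map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{steptwo}]
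Suppose that some $\omega_{uv}\ne0$. Prolong such an edge in both directions, up to the first vertices that are outer or in $U$. By Lemma \ref{rank}(a), $\omega$ changes only by nonzero scalars along the way. So both ends are in $U$.

Let $a$ be the largest integer such that $u^a$ divides $\omega_{uv}$ for all $u\in U$ and all neighbours $v$. Each nonzero $\omega_{uv}$ is divisible by the $a$-th powers of both ends of its prolongation. So $n=d-a\ge a$.

Fix $u\in U$ at which $a$ is attained, with $s$ slopes. Let $\bar v_j=v_j-u$. These vectors span a complement of $u$ in $V$, and we expand forms in powers of $u$ with respect to it. Let $\bar g_j$ and $\bar\omega_j$ be the coefficients of $u^a$ in $g_j$ and $\omega_j$. They are binary forms of degrees $p+n$ and $n$, and
\[
\bar g_j-\bar g_{j-1}=\bar v_j^{\,p}\,\bar\omega_j,\qquad
(\bar v_j\bar v_{j+1})^{n+1}\mid\bar g_j,\qquad
\bar v_j^{\,a}\mid\bar\omega_j .
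\]
Let $f_1,\dots,f_N$ be a basis of the span of the $\bar\omega_j$. By Lemma \ref{rank}(b), $1\le N\le s-3$. Choose an affine coordinate $t$ in which the zeros of the $\bar v_j$ are finite. The Wronskian
\[
P=\operatorname{Wr}(f_1,\dots,f_N,\bar g_j)
\]
does not depend on $j$, since $p$-th powers have derivative zero. Its degree is at most $(N+1)n+p$.

We claim that $P\ne0$. Otherwise each $\bar g_j$ is a combination of the $f_i$ over $F(t^p)$. The $f_i$ are part of a basis of $F[t]$ over $F[t^p]$ consisting of polynomials of degree less than $p$. So the coefficients are polynomials of degree at most one in $t^p$, and we can write $\bar g_j=\bar v_j^{\,p}f+\bar v_{j+1}^{\,p}\tilde f$ with $f,\tilde f$ of degree $n$. Divisibility by $\bar v_j^{\,n+1}$ and $\bar v_{j+1}^{\,n+1}$ forces $f=\tilde f=0$. Then all $\bar g_j$ vanish, and so do all $\bar\omega_j$, a contradiction.

For a slope $\sigma$, let $N_\sigma$ be the dimension of the span of the $\bar\omega_j$ of that slope. At the corresponding point, $P$ vanishes to order at least $n+aN_\sigma-O(1)$. Clearly $\sum N_\sigma\ge N$. By \eqref{constant} for affine functions, at least three of the $\bar\omega_j$ are nonzero, so also $\sum N_\sigma\ge2$. Counting the zeros of $P$, we get
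\[
sn+2a\le(N+1)n+p+O(1).
\]
Since $s\ge N+3$, it follows that $2d=2n+2a\le p+O(1)$, contrary to \eqref{half}.
\end{proof}

\section{Examples and remarks}\label{remarks}

\begin{example}
The upper bound of \cite{MV} is obtained from $L(\Delta,r,k)$ by replacing each $t_i$ by the number $\tilde t_i$ of slopes of the edges that lead to the boundary or to earlier vertices. Suppose that $\Delta$ has interior vertices, that none is singular, and that none is joined to the boundary by three slopes. The Schlegel diagram of the icosahedron is an instance. For every numbering, $\tilde t_1\le2$ and $t_1\ge3$. So for $k>2r$ the upper bound exceeds $L(\Delta,r,k)$ by at least
\[
\binom{r+1}{2}-\Bigl\lfloor\frac{r^2}{4}\Bigr\rfloor=\Bigl\lfloor\frac{(r+1)^2}{4}\Bigr\rfloor .
\]
Theorem \ref{main} removes this gap throughout its range.
\end{example}

\noindent\textbf{Remark 1.} The constant $C_\Delta$ depends on the coordinates of the vertices, through the primes of bad reduction. So the theorem is asymptotic in $r$ for each fixed triangulation. It says nothing new about small cases such as $C^2_6(\Delta)$, which is left open in \cite{WD}.

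\medskip
\noindent\textbf{Remark 2.} No assumption is made on splines of low smoothness. In particular, the theorem covers the triangulations of \cite{WD1,Potu} on which the formula fails in degree $3r$ for $r=1$.

\medskip
\noindent\textbf{Remark 3.} We have not determined the best coefficient of $r$ valid for all triangulations. By \cite{SSY} and Theorem \ref{main}, it lies between $11/5$ and $8/3$. We have also not proved that $5/2$ suffices in the presence of degenerate edges. Section \ref{faces} only uses \eqref{half}, so it applies in that range to every triangulation. The main obstacle comes from the hinges of Section \ref{count}. They force us to use vertices with seven active triangles, and Lemma \ref{horace} reaches these only for $\kappa=3$.

\end{document}
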